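\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, microtype}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\title[Counting the prime factors of $s(n)$]{An elementary proof of Troupe's theorem on the prime factors of sums of proper divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $s(n)$ for the sum of the proper divisors of $n$. Troupe proved that $s(n)$ has $(1+o(1))\log\log s(n)$ prime factors for almost all $n$, whether or not they are counted with multiplicity. We give a short proof of both statements at once, with a sharper second moment bound. The only results quoted in the proof are the elementary estimates of Chebyshev and Mertens.
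\end{abstract}

\maketitle

\section{Introduction.}

The sum of proper divisors $s(n) = \sigma(n) - n$ is the function behind perfect numbers, amicable pairs and aliquot sequences. Its typical values are expected to have every property of typical integers. Erd\H{o}s, Granville, Pomerance and Spiro \cite{egps90} made this precise as follows; see \cite{bddpt26} for recent partial results.

\begin{conjecture}
The preimage under $s$ of a set of asymptotic density zero has asymptotic density zero.
\end{conjecture}

A natural test case comes from the theorem of Hardy and Ramanujan \cite{hr17}. Here $\omega$ and $\Omega$ count prime factors without and with multiplicity.

\begin{theorem}
If $f \in \{\omega, \Omega\}$, then $f(n) \sim \log\log n$ as $n \to \infty$ through a set of density one.
\end{theorem}

Troupe \cite{tro15} settled the corresponding case of the conjecture:

\begin{theorem}\label{normalorder}
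Fix $f \in \{\omega, \Omega\}$ and $\eps > 0$. All but $o(x)$ of the integers $n \leq x$ satisfy
\[
|f(s(n)) - \log\log s(n)| < \eps \log\log s(n).
\]
\end{theorem}

The purpose of this note is to prove Theorem \ref{normalorder} by elementary means. Troupe evaluates the first two moments of $\omega(s(n))$ asymptotically, using a prime number theorem for progressions drawn from the proof of Linnik's theorem, and then gives a separate argument for $\Omega$. Pollack and Troupe \cite{pt23} prove the finer Erd\H{o}s--Kac law for $\omega(s(n))$ from the Bombieri--Vinogradov and Brun--Titchmarsh theorems, and refer back to \cite{tro15} for $\Omega$. Fan \cite{fan25} obtains a weighted generalization for $\omega$ by large deviation methods for sifted sets.

As in \cite{pol14, tro15, pt23}, we write $n = mP$ with $P$ a large prime, so that $s(n)$ is linear in $P$. We then bound the variance without evaluating either moment. Since the variance is a sum of squares, the primes $P$ may be replaced by all integers, counted with a sieve weight. After that, the Chinese remainder theorem supplies all the equidistribution we need. The outcome is the following estimate.

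\begin{theorem}\label{variance}
For large $x$ there is a set $\cE(x)$ of $O(x/\log\log\log x)$ integers, containing $1$ and the primes up to $x$, such that for $f \in \{\omega, \Omega\}$,
\[
\sum_{n \leq x \,:\, n \notin \cE(x)} \big(f(s(n)) - \log\log x\big)^2 \ll x \log\log x \cdot \log\log\log x.
\]
\end{theorem}

To deduce Theorem \ref{normalorder}, we may discard the $n \leq \sqrt{x}$ and the $n \in \cE(x)$. Each remaining $n \leq x$ is composite, so $x^{1/4} \leq \sqrt{n} \leq s(n) \leq x^2$ and $\log\log s(n) = \log\log x + O(1)$. For large $x$, such an $n$ violating the inequality of Theorem \ref{normalorder} contributes at least $(\frac{\eps}{2}\log\log x)^2$ to the sum in Theorem \ref{variance}. So there are only $o(x)$ of them.

\bigskip

\noindent\textbf{Remark.} Our set $\cE(x)$ is contained in the exceptional set of \cite{tro15}. Thus Theorem \ref{variance} also implies the second moment bounds $o(x(\log\log x)^2)$ proved there for $\omega$ and $\Omega$.

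\bigskip

\noindent\textbf{Notation.} Throughout, $p$ and $P$ are primes, $q$ is a prime power, and $\one_C$ is the indicator of a condition $C$. Implied constants are absolute. We take $x$ large and put
\[
L = \log\log x, \qquad u = \log\log\log x, \qquad y = x^{1/u}, \qquad z = y^{1/8}.
\]
We use the estimates of Chebyshev and Mertens \cite[Theorems 7, 425, 427]{hw08}: for $t \geq 2$,
\[
\pi(t) \ll \frac{t}{\log t}, \qquad \sum_{p \leq t} \frac{\log p}{p} \ll \log t, \qquad \sum_{p \leq t} \frac{1}{p} = \log\log t + O(1).
\]
The trivial bounds $\sigma(n) \leq n^2$, $\Omega(n) \leq 2\log n$ and $\sum_p \sum_{k \geq 2} k p^{-k}\log p \ll 1$ are used without comment.

\section{Preliminaries.}

We begin by reducing both $\omega$ and $\Omega$ to counts of small divisors. Let $A(N)$ be the number of primes $p \leq z$ dividing $N$, and let $B(N)$ be the number of prime powers $p^k \leq z$ with $k \geq 2$ dividing $N$.

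\begin{lemma}\label{truncate}
If $1 \leq N \leq x^2$ and $f \in \{\omega, \Omega\}$, then $f(N) = A(N) + O\big(u(B(N)+1)\big)$.
\end{lemma}

\begin{proof}
Write $A = A(N)$ and $B = B(N)$. The factors $p^e \parallel N$ with $p^e \leq z$ contribute at most $A + B$ to $\Omega(N)$. If $p^e \parallel N$ and $p^e > z$, then $p^{B+2} > z$, for otherwise the $B+1$ numbers $p^2, \ldots, p^{B+2}$ would all be counted by $B$. In this case $e \leq (B+2)\log(p^e)/\log z$. Since $\log N/\log z \leq 16u$, we find that
\[
A \leq \omega(N) \leq \Omega(N) \leq A + B + 16u(B+2). \qedhere
\]
\end{proof}

\subsection{The exceptional integers.} Let $\cE(x)$ consist of the $n \leq x$ which are prime or have no prime factor $P > y$ with $P \parallel n$. Up to the value of $y$, this is the choice made in \cite{pt23}.

\begin{lemma}\label{exceptional}
$\#\cE(x) \ll x/u$.
\end{lemma}

\begin{proof}
If $n \in \cE(x)$ is not prime and $n > \sqrt{x}$, then
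\[
\tfrac{1}{2}\log x < \log n \leq \sum_{p \mid n,\ p \leq y} \log p + \sum_{p^k \mid n,\ k \geq 2} k\log p.
\]
The sum of the right side over all $n \leq x$ is $O(x\log y)$. Hence $\#\cE(x) \ll \pi(x) + \sqrt{x} + x/u \ll x/u$.
\end{proof}

\subsection{Common factors of $n$ and $\sigma(n)$.} Put $D(n) = \gcd(n, \sigma(n))$.

\begin{lemma}\label{gcd}
$\sum_{n \leq x} \Omega(D(n))^2 \ll xu^2$.
\end{lemma}

\begin{proof}
Let $v = (\log x)^3$. As $\sigma(p^j) \equiv 1 \pmod p$ for all $j \geq 0$, we have $\sigma(pr) \equiv \sigma(r) \pmod p$ for every $r$. So if $D(n)$ has a prime factor $p > v$, then $n = pr$ with $r \leq x/v$ and $p \mid \sigma(r)$. Each $r$ allows $O(\log x)$ primes $p$. There are therefore $O(x/(\log x)^2)$ such $n$, and they contribute $O(x)$.

For every other $n$, the number $\Omega(D(n))$ is at most the number of $q \mid n$, where $q$ runs over the powers of primes $p \leq v$. These $n$ contribute at most
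\[
\sum_{q, q'} \frac{x}{\operatorname{lcm}(q, q')} \leq x\Bigg(\sum_{p \leq v} \frac{1}{p-1}\Bigg)^2 + x\sum_{p \leq v}\sum_{k \geq 1} \frac{2k}{p^k} \ll xu^2. \qedhere
\]
\end{proof}

\section{A mean square result for $aP+b$.}

The next proposition takes the place of all results on primes in progressions. It is important that the bound is uniform in $a$ and $b$.

\begin{prop}\label{meansquare}
Let $a, b$ be positive integers, and let $\cQ$ be a set of prime powers $q \leq z$, each coprime to $ab$. Put $V = \sum_{p^k \in \cQ} k/p^k$. Then for $X \geq z^8$,
\begin{equation}\label{ms}
\sum_{z < P \leq X} \Bigg(\#\{q \in \cQ : q \mid aP+b\} - \sum_{q \in \cQ} \frac{1}{\varphi(q)}\Bigg)^2 \ll \frac{X(V+1)}{\log z}.
\end{equation}
\end{prop}

This is a version for shifted primes of Tur\'an's inequality \cite{tur34}, and we claim no novelty for inequalities of this type or for the use of a sieve to prove them; see \cite[Chapter 4]{ell79}. Erd\H{o}s \cite{erd35} already found the normal order of $\omega(p-1)$ with an upper bound sieve, and \cite{lau26} is a recent example of moments taken under sieve weights. Our weight $W^2$ is a variant of Selberg's \cite{sel47}, written in terms of Ramanujan sums (compare \cite{ram09}).

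\begin{proof}
For $q = p^k \in \cQ$ and squarefree $d \leq z$, define functions of an integer $t$ by
\[
\xi_q(t) = \one_{q \mid at+b} - \frac{\one_{p \nmid t}}{\varphi(q)}, \qquad w_d(t) = \prod_{p \mid d}\left(\frac{1}{p} - \one_{p \mid t}\right).
\]
Summing over these $q$ and $d$, set
\[
F = \sum_q \xi_q, \qquad W = \sum_d w_d, \qquad G = \sum_d \frac{1}{d}.
\]
Every positive integer is a square times a squarefree number, so $\zeta(2)G \geq \sum_{r \leq z} 1/r \geq \log z$. At a prime $P > z$ we have $W(P) = G$, while $F(P)$ is the quantity squared in \eqref{ms}. Hence the left side of \eqref{ms} is at most
\begin{equation}\label{majorant}
\frac{1}{G^2}\sum_{1 \leq t \leq X} W(t)^2F(t)^2 = \frac{X\,\bE[W^2F^2] + O(z^8)}{G^2},
\end{equation}
where $\bE$ is the average over $t$ modulo $\operatorname{lcm}(1, 2, \ldots, \lfloor z \rfloor)$. For the equality, expand $W^2F^2$ into at most $z^4$ products $w_d w_{d'}\xi_q\xi_{q'}$. Each is at most $1$ in absolute value and has a period $dd'qq' \leq z^4$, so its sum is $X$ times its mean, plus $O(z^4)$.

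By the Chinese remainder theorem, the residues of $t$ modulo powers of distinct primes are independent. The factor $1/p - \one_{p \mid t}$ has mean $0$ and variance at most $1/p$. So the $w_d$ are orthogonal, with $\bE[w_d^2] \leq 1/d$, and
\[
\bE[W^2] \leq G.
\]

Now condition on the set $S$ of primes $p \leq z$ dividing $t$. This determines $W(t)$ and preserves the independence between distinct primes. Let $q = p^k \in \cQ$. If $p \in S$, then $\xi_q(t) = 0$, because $p \nmid b$. If $p \notin S$, then $t$ is uniform on the $\varphi(q)$ reduced classes modulo $q$, and exactly one of these satisfies $q \mid at+b$, because $p \nmid ab$. In both cases $\xi_q$ has conditional mean zero. Thus $\bE[\xi_q\xi_{q'} \mid S] = 0$ unless $q$ and $q'$ are powers of one prime $p \notin S$. For two such powers $p^j, p^k$ with $j \leq k$,
\[
\bE[\xi_{p^j}\xi_{p^k} \mid S] = \frac{1}{\varphi(p^k)} - \frac{1}{\varphi(p^j)\varphi(p^k)} \leq \frac{2}{p^k}.
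\]
It follows that $\bE[F^2 \mid S] \leq 4V$ for every $S$, and so
\[
\bE[W^2F^2] \leq 4V\,\bE[W^2] \leq 4VG.
\]
Since $z^8 \leq X$ and $G \geq 1$, the quantity \eqref{majorant} is $\ll X(V+1)/G \ll X(V+1)/\log z$.
\end{proof}

\section{Proof of Theorem \ref{variance}.}

The size of $\cE(x)$ is given by Lemma \ref{exceptional}. Each $n \leq x$ outside $\cE(x)$ can be written as $n = mP$ with $1 < m \leq x/y$, $P > y$ and $P \nmid m$. Then
\[
s(n) = Ps(m) + \sigma(m) = D(m)(aP+b), \qquad \text{where} \quad a = \frac{s(m)}{D(m)}, \quad b = \frac{\sigma(m)}{D(m)}.
\]
As $D(m) = \gcd(s(m), \sigma(m))$, the numbers $a$ and $b$ are coprime positive integers. They depend only on $m$ and are at most $x^2$. Since $D(m) \mid D(n)$, we have $0 \leq f(s(n)) - f(aP+b) \leq \Omega(D(n))$, and Lemma \ref{truncate} gives
\begin{equation}\label{pointwise}
\big(f(s(n)) - L\big)^2 \ll \big(A(aP+b) - L\big)^2 + u^2\big(B(aP+b)+1\big)^2 + \Omega(D(n))^2.
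\end{equation}

Fix $m$ and put $X = x/m$, so that $X \geq z^8$. Because $\gcd(a,b) = 1$, a prime $p \leq z$ dividing $ab$ cannot divide $aP+b$ for any prime $P > z$. Thus $A(aP+b)$ and $B(aP+b)$ count only prime powers coprime to $ab$, and Proposition \ref{meansquare} applies to both.

First let $\cQ$ be the set of primes $p \leq z$ not dividing $ab$. The omitted primes matter little, since
\[
\sum_{p \mid ab} \frac{1}{p} \leq \sum_{p \leq \log x} \frac{1}{p} + \frac{\omega(ab)}{\log x} \ll u.
\]
As $\log\log z = L - \log(8u)$, both $V$ and $\sum_{q \in \cQ} 1/\varphi(q)$ equal $L + O(u)$. Using $u^2 \ll L$, we get
\begin{equation}\label{Abound}
\sum_{z < P \leq X} \big(A(aP+b) - L\big)^2 \ll \frac{XL}{\log z} + u^2\pi(X) \ll \frac{XL}{\log z}.
\end{equation}

Next let $\cQ$ be the set of $p^k \leq z$ with $k \geq 2$ and $p \nmid ab$. Now $V$ and $\sum_{q \in \cQ} 1/\varphi(q)$ are $O(1)$, so
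\begin{equation}\label{Bbound}
\sum_{z < P \leq X} \big(B(aP+b)+1\big)^2 \ll \frac{X}{\log z} + \pi(X) \ll \frac{X}{\log z}.
\end{equation}

Finally, sum \eqref{pointwise} over $n$. We bound the first two terms by \eqref{Abound} and \eqref{Bbound} for each $m$, and the last by Lemma \ref{gcd}. Since $\log x/\log z = 8u$, this yields
\[
\sum_{n \leq x \,:\, n \notin \cE(x)} \big(f(s(n)) - L\big)^2 \ll \frac{xL}{\log z}\sum_{m \leq x}\frac{1}{m} + xu^2 \ll xLu,
\]
for $f = \omega$ and for $f = \Omega$. \qed

\bigskip

\noindent\textbf{Remark.} Passing from primes to weighted integers in \eqref{majorant} gives upper bounds only. That is enough for a normal order, but the argument does not recover the Erd\H{o}s--Kac law of \cite{pt23}, whose proof rests on asymptotic formulas for the moments.

\end{document}
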